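# A rotating-frame proof of the moderate deviation principles for the Curie–Weiss model with dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet and Kraaij obtained path-space moderate deviation principles for the Curie–Weiss model with dissipation, using perturbed nonlinear generators and a comparison principle for a singular Hamilton–Jacobi equation. We give a short elementary proof. In suitable rotating coordinates, the critical process solves a planar integral equation with asymptotically polynomial drift and asymptotically Brownian noise. Gronwall's lemma and contraction then give the result. One argument covers the critical line, the tri-critical point and all higher-order critical points.

## 1. Results

Fix $\beta,\kappa>0$ and a positive function $\Gamma\in C^2(\mathbb R)$. The magnetization $m_n\in\{-1,-1+\frac2n,\dots,1\}$ and the potential $\zeta_n\in\mathbb R$ form a Markov process with generator

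$$
\mathcal A_nF(m,z)=\sum_\pm\frac{n(1\mp m)}2\,\Gamma(\pm z)\Big[F\big(m\pm\tfrac2n,\,z\pm\tfrac{2\beta}n\big)-F(m,z)\Big]-\kappa z\,\partial_zF(m,z).
$$

The process does not explode: $y=\beta m_n-\zeta_n$ has no jumps and satisfies $\dot y=\kappa(\beta m_n-y)$, so each path is bounded. Put

$$
g=\Gamma(0),\qquad S(z)=\Gamma(z)+\Gamma(-z),\qquad Q(z)=(\kappa+S(z))z-\beta\big(\Gamma(z)-\Gamma(-z)\big).
$$

The function $Q$ is odd. The critical line $\kappa=2\beta\Gamma'(0)-2g$ is given by $Q'(0)=0$. For a positive sequence $b_n\to\infty$, define

$$
R_n(t)=b_n^2\left[\frac{\zeta_n(t)^2}{g^2}+\frac{2(\beta m_n(t)-\zeta_n(t))^2}{g\kappa}\right].
$$

On the critical line, this is the radial process of [CK].

As in [CK], a large deviation principle (LDP) always has a good rate function, and paths lie in the Skorokhod space over $[0,\infty)$. Action integrals are $+\infty$ on paths that are not locally absolutely continuous.

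**Theorem 1 (critical points).** *Let $k\ge1$ be an integer, and suppose that*

$$
Q(z)=qz^{2k+1}+o(z^{2k+1})\quad(z\to0),\qquad q\ge0. \tag{1}
$$

*Let $r_n=nb_n^{-2k-2}\to\infty$. Suppose that $R_n(0)$ satisfies the LDP on $[0,\infty)$ with speed $r_n$ and rate $I_0$. Then $(R_n(b_n^{2k}t))_{t\ge0}$ satisfies the LDP with speed $r_n$ and rate*

$$
I(\gamma)=I_0(\gamma(0))+\frac g{16\beta^2}\int_0^\infty\frac{(\dot\gamma+c\gamma^{k+1})^2}{\gamma}\,dt,
\qquad c=\binom{2k+1}k\frac{g^{2k}q}{4^k}. \tag{2}
$$

*Here $0/0=0$, and $x/0=\infty$ for $x>0$.*

**Theorem 2 (Gaussian scale).** *Let $\beta,\kappa>0$ be arbitrary and let $r_n=nb_n^{-2}\to\infty$. Suppose that $b_n(m_n(0),\zeta_n(0))$ satisfies the LDP with speed $r_n$ and rate $I_0$. Then $b_n(m_n,\zeta_n)$ satisfies the LDP with speed $r_n$. The rate of a path $(x,y)$ is*

$$
I_0(x(0),y(0))+\frac1{8g}\int_0^\infty\big(\dot x-2(\Gamma'(0)y-gx)\big)^2\,dt
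$$

*if $\dot y=\beta\dot x-\kappa y$ a.e., and $+\infty$ otherwise.*

### Relation to the statements of Collet and Kraaij

Theorem 2 gives [CK, Theorem 2.6]. Their two critical theorems follow from Theorem 1 by Taylor expansion of $Q$, since they assume $\Gamma\in C^6$. In the table, derivatives of $\Gamma$ are taken at $0$.

| Result in [CK] | $k$ | $q$ | $c$ |
|---|---|---|---|
| Theorem 2.7 (critical line) | $1$ | $\frac13(3\Gamma''-\beta\Gamma''')$ | $\frac{g^2}4(3\Gamma''-\beta\Gamma''')$ |
| Theorem 2.8 (also $\beta=3\Gamma''/\Gamma'''$) | $2$ | $\frac1{60}(5\Gamma^{(4)}-\beta\Gamma^{(5)})$ | $\frac{g^4}{96}(5\Gamma^{(4)}-\beta\Gamma^{(5)})$ |

In both cases their sign hypothesis is $q\ge0$. For the second row, note that their assumptions $\Gamma''(0)\ge0$ and $\beta>0$ force $\Gamma'''(0)>0$.

We have corrected three misprints in the arXiv statements:

- The hypothesis printed for $b_nR_n(0)$ concerns $R_n(0)$, as the conclusion at $t=0$ requires.
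- The speeds printed as $n^{1-4\alpha}$ and $n^{1-6\alpha}$ are $nb_n^{-4}$ and $nb_n^{-6}$.
- The prefactor $\Gamma^{(4)}(0)$ in the tri-critical Lagrangian is $\Gamma(0)^4$, as in the Hamiltonian of [CK, Proposition 3.6].

The law of large numbers and the phase diagram in [CK] are separate results. We neither use nor reprove them.

### Previous work and what is new

Dai Pra, Fischer and Regoli [DFR] introduced the model. Dai Pra and Tovazzi [DT] proved weak convergence of its critical fluctuations for $\Gamma=1+\tanh$. Aleandri and Dai Pra [AD] proved an analogous weak limit for diffusions at a Hopf bifurcation, using normal forms.

The only earlier proof of the moderate deviation principles that I know is that of [CK]. It passes to polar coordinates and constructs one corrector for $k=1$ and two more for $k=2$. It also needs exponential compact containment, a viscosity comparison principle at the singular boundary $R=0$, and the Feng–Kurtz theorems [FK] on nonlinear semigroups and their variational representation.

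**The contribution here is a proof that needs none of these steps.** An explicit coordinate and a path-dependent rotation remove all divergent terms at once, for every $k$. The origin is a regular point of the resulting equation. The only substantial large deviation theorem we import is the finite-dimensional Gärtner–Ellis theorem with a quadratic limit. The proof also gives the cases $k\ge3$, and it drops the monotonicity, inflection and $C^6$ assumptions of [CK].

Several ingredients are classical:

- The coordinate in Step 1 is the usual energy coordinate for a Liénard system. The Liénard structure of this model is used for the deterministic dynamics in [DFR] and [CK, Appendix B]. Our $|w|^2$ is a multiple of the Lyapunov function in the latter.
- Rotating frames go back to Krylov and Bogolyubov. Replacing a singular equation for the action by a regular Cartesian equation is the idea behind Kuksin's effective equations in stochastic averaging; see [HK].
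- The two lemmas below are versions of the martingale moderate deviation principle [P, D] and the extended contraction principle [DZ, §4.2]. We prove both in Section 5.

## 2. Two standard lemmas

All LDPs below have speed $r_n\to\infty$. In estimates of random quantities, $o(1)$ denotes a term bounded by a *deterministic* null sequence, uniformly over the times considered.

**Lemma A.** *Let $N_n$ be adapted càdlàg processes in $\mathbb R^d$ with $N_n(0)=0$, and let $\sigma>0$. Suppose that for every deterministic, compactly supported step function $\lambda:[0,\infty)\to\mathbb R^d$ there are processes*

$$
\Lambda_n(t)=\frac{\sigma^2}2\int_0^t|\lambda|^2ds+o(1)
$$

*such that $\exp\{r_n(\int_0^t\lambda\cdot dN_n-\Lambda_n(t))\}$ is a martingale starting at $1$. Let $\xi_n$ be $\mathcal F_0$-measurable random vectors satisfying the LDP with rate $I_0$. Then $(\xi_n,N_n)$ satisfies the LDP with rate $I_0(a)+J(f)$, where*

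$$
J(f)=\frac1{2\sigma^2}\int_0^\infty|\dot f|^2dt\quad\text{if }f(0)=0,
$$

*and $J(f)=\infty$ otherwise.*

**Lemma B.** *Let $X_n,Y_n$ be random elements of two Polish spaces, defined on a probability space $\Omega_n$. Suppose that $X_n$ satisfies the LDP with rate $\mathcal J$. Let $\Phi$ be a map on $\{\mathcal J<\infty\}$ such that, along any subsequence and for any outcomes $\omega_n\in\Omega_n$,*

$$
X_n(\omega_n)\to x,\quad\mathcal J(x)<\infty\qquad\Longrightarrow\qquad Y_n(\omega_n)\to\Phi(x).
$$

*Then $Y_n$ satisfies the LDP with rate $y\mapsto\inf\{\mathcal J(x):\Phi(x)=y\}$.*

Write $\|f\|_T=\sup_{t\le T}|f(t)|$. We use the Skorokhod metric of [EK, §3.5], for which $\operatorname{dist}(f,\tilde f)\le\|f-\tilde f\|_T+e^{-T}$. Convergence to a continuous path in this metric is the same as locally uniform convergence.

## 3. Proof of Theorem 1

Write $b=b_n$. Identify $\mathbb R^2$ with $\mathbb C$, so that $u\cdot v=\operatorname{Re}(u\bar v)$.

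### Step 1. The energy coordinate

Let $\nu_0=\sqrt{2g\kappa}$, and define

$$
h(z)=z\left(\frac4g\int_0^1\frac{s\,ds}{S(sz)}\right)^{1/2},\qquad
\eta=\frac{2(\beta m-z)}{\nu_0},\qquad w=h(z)+i\eta .
$$

Then $h\in C^2$ and $h'(0)=1/g$. Since $h(z)^2=\frac4g\int_0^z\frac{s\,ds}{S(s)}$, we have $hh'=2z/(gS)$. In particular $h$ is strictly increasing, so $w\to0$ forces $(m,z)\to0$.

Define the frequency $\nu(z)=\frac12\nu_0S(z)h'(z)$. It satisfies $\nu(0)=\nu_0$ and $\nu h=\nu_0z/g$. Directly from the generator,

$$
\mathcal A_n\eta=\frac{2\kappa z}{\nu_0}=\nu h,\qquad \mathcal A_nz=-\tfrac12\nu_0S\eta-Q .
$$

For bounded $z$, Taylor's formula gives $\mathcal A_nh=h'\mathcal A_nz+O(1/n)$. Hence

$$
\boxed{\ \mathcal A_nw=i\nu(z)\,w-h'(z)Q(z)+O(1/n).\ } \tag{3}
$$

By (1), $h'Q=qg^{2k}h^{2k+1}+o(|h|^{2k+1})$ as $z\to0$. Thus the drift of $w$ is a pure rotation, up to terms of order $|w|^{2k+1}$ and $1/n$.

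### Step 2. Removing the rotation

From now on, $m,\zeta,w$ are evaluated along the process at time $b^{2k}t$. Let

$$
\tau_n=\inf\{t:|w|>b^{-1/2}\}.
$$

Before $\tau_n$, both $m$ and $\zeta$ are $o(1)$. For $t\le\tau_n$, put

$$
\phi_n(t)=\arg w(0)+b^{2k}\int_0^t\nu(\zeta)\,ds,\qquad u_n(t)=b\,e^{-i\phi_n(t)}w(t),
$$

with $\arg0=0$. Then $u_n(0)=b|w(0)|$ and $b\,h(\zeta)=\operatorname{Re}(e^{i\phi_n}u_n)$.

In the product rule for $u_n$, the derivative of $e^{-i\phi_n}$ cancels the first term of (3) exactly. Since $b^{2k+1}/n\to0$, we obtain for $t\le\tau_n$

$$
u_n(t)=u_n(0)+\int_0^t\Big[B(\phi_n,u_n)+o(1)\big(1+|u_n|^{2k+1}\big)\Big]ds+N_n(t). \tag{4}
$$

Here

$$
B(\theta,u)=-qg^{2k}e^{-i\theta}\big(\operatorname{Re}(e^{i\theta}u)\big)^{2k+1},
$$

and $N_n$ is the compensated sum of the jumps of $u_n$:

$$
N_n(t)=\sum_\pm\int_0^te^{-i\phi_n}\Delta_\pm\,(dP_\pm-\ell_\pm\,ds).
$$

The processes $P_\pm$ count the upward and downward jumps of $m$. Their intensities are $\ell_\pm=\frac12nb^{2k}(1\mp m)\Gamma(\pm\zeta)$, and $\Delta_\pm=b[h(\zeta\pm2\beta/n)-h(\zeta)]$. Both are evaluated at left limits. Up to $\tau_n$, therefore,

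$$
\dot\phi_n=\nu_0b^{2k}(1+o(1)),\qquad
\Delta_\pm=\pm\frac{2\beta b}{gn}(1+o(1)),\qquad
\ell_\pm=\frac{gnb^{2k}}2(1+o(1)). \tag{5}
$$

After $\tau_n$, continue $\phi_n$ and $N_n$ using the values in (5) with $o(1)$ replaced by $0$. The increments of $P_\pm$ after $\tau_n$ are supplied by two independent auxiliary Poisson processes. The original process is unchanged, and we keep the definition $u_n=be^{-i\phi_n}w$. Now (5) holds at all times, while (4) holds up to $\tau_n$.

We need one averaging fact. For every integer $p\ne0$ and every deterministic $\psi\in L^1[0,T]$,

$$
\sup_{t\le T}\Big|\int_0^te^{ip\phi_n(s)}\psi(s)\,ds\Big|=o(1). \tag{6}
$$

Indeed, (5) gives $e^{ip\phi_n}=(ip\nu_0b^{2k})^{-1}\frac d{ds}e^{ip\phi_n}+o(1)$. This proves (6) for step functions, and these are dense in $L^1$.

### Step 3. The noise

Let $\lambda$ be a compactly supported complex step function. Set

$$
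x_\pm=r_n\Delta_\pm\,(\lambda\cdot e^{-i\phi_n})=O(b^{-2k-1}),\qquad
\Lambda_n(t)=\frac1{r_n}\sum_\pm\int_0^t\ell_\pm\,(e^{x_\pm}-1-x_\pm)\,ds.
$$

Then $\exp\{r_n(\int_0^t\lambda\cdot dN_n-\Lambda_n(t))\}$ is the stochastic exponential of $\sum_\pm\int(e^{x_\pm}-1)(dP_\pm-\ell_\pm ds)$. It is a true martingale, because $x_\pm$ and $\ell_\pm$ are bounded for each $n$. By (5),

$$
\Lambda_n(t)=\frac{2\beta^2}g\int_0^t(\lambda\cdot e^{-i\phi_n})^2ds+o(1)
=\frac{\beta^2}g\int_0^t|\lambda|^2ds+o(1).
$$

The second equality follows from (6) and the identity $2(\lambda\cdot e^{-i\theta})^2=|\lambda|^2+\operatorname{Re}(\lambda^2e^{2i\theta})$.

By Lemma A, $X_n=(R_n(0),N_n)$ satisfies the LDP with rate

$$
\mathcal J(a,f)=I_0(a)+\frac g{4\beta^2}\int_0^\infty|\dot f|^2dt\qquad(f(0)=0).
$$

### Step 4. Deterministic averaging

The binomial theorem gives

$$
B(\theta,u)=-\frac{qg^{2k}}{2^{2k+1}}\sum_{l=0}^{2k+1}\binom{2k+1}l u^{2k+1-l}\,\bar u^{\,l}\,e^{2i(k-l)\theta}. \tag{7}
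$$

The only non-oscillating term is the one with $l=k$, which equals $-\frac c2|u|^{2k}u$. For $\mathcal J(a,f)<\infty$, let $u$ solve

$$
\dot u=-\tfrac c2|u|^{2k}u+\dot f,\qquad u(0)=\sqrt a. \tag{8}
$$

The solution is unique because the drift is locally Lipschitz. It is global because $c\ge0$ gives $\frac d{dt}|u|^2\le2|u||\dot f|$. Set $\Phi(a,f)=|u|^2$.

We check the hypothesis of Lemma B for $Y_n=R_n(b^{2k}\,\cdot)$. Fix outcomes, along a subsequence, for which $X_n\to(a,f)$ with $\mathcal J(a,f)<\infty$. Fix $T>0$. Since $f$ is continuous, $\|N_n-f\|_T\to0$.

As $h$ is increasing and $h(z)\sim z/g$ at $0$, we have

$$
R_n(b^{2k}t)-|u_n(t)|^2=b^2\big(\zeta^2/g^2-h(\zeta)^2\big)\to0, \tag{9}
$$

uniformly over times at which either term on the left is bounded by a fixed constant. In particular, $u_n(0)\to\sqrt a$.

Let $t_n=T\wedge\inf\{t:|u_n(t)-u(t)|>1\}$. Before $t_n$ we have $|u_n|\le K:=\|u\|_T+1$. Hence $t_n\le\tau_n$ as soon as $\sqrt b\ge K$. By (6) and (7), applied with the fixed path $u$,

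$$
\sup_{t\le T}\Big|\int_0^t\Big[B(\phi_n,u)+\tfrac c2|u|^{2k}u\Big]ds\Big|\to0.
$$

On the disc of radius $K$, the maps $B(\theta,\cdot)$ have a common Lipschitz constant $L$. Subtracting the integral form of (8) from (4) therefore gives

$$
|u_n(t)-u(t)|\le\varepsilon_n+L\int_0^t|u_n-u|\,ds\qquad(t\le t_n),
$$

with $\varepsilon_n\to0$. By Gronwall's lemma, $\|u_n-u\|_{t_n}\le\varepsilon_ne^{LT}$. Once this is less than $1$, right-continuity forces $t_n=T$. Thus $\|u_n-u\|_T\to0$, and (9) gives $\|Y_n-\Phi(a,f)\|_T\to0$.

By Lemma B, $Y_n$ satisfies the LDP with rate

$$
\tilde I(\gamma)=\inf\{\mathcal J(a,f):\Phi(a,f)=\gamma\}.
$$

### Step 5. The rate function

Suppose that $\gamma=\Phi(a,f)=|u|^2$. Then $\gamma$ is locally absolutely continuous, $\gamma(0)=a$, and by (8)

$$
\dot\gamma+c\gamma^{k+1}=2\,u\cdot\dot f\quad\text{a.e.}
$$

Cauchy–Schwarz gives

$$
\frac{(\dot\gamma+c\gamma^{k+1})^2}{\gamma}\le4|\dot f|^2\quad\text{a.e.} \tag{10}
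$$

This includes the set $\{\gamma=0\}$, where the left side is $0/0=0$. Hence $I\le\tilde I$.

Conversely, suppose that $I(\gamma)<\infty$. Then $\dot\gamma=0$ a.e. on $\{\gamma=0\}$, and $v=\mathbf 1_{\{\gamma>0\}}\dot\gamma/(2\sqrt\gamma)$ is locally square integrable. Let $\varepsilon\downarrow0$ in

$$
\sqrt{\gamma(t)+\varepsilon}-\sqrt{\gamma(0)+\varepsilon}=\int_0^t\frac{\dot\gamma}{2\sqrt{\gamma+\varepsilon}}\,ds.
$$

The integrand is dominated by $|v|$, so $u=\sqrt\gamma$ is locally absolutely continuous with $\dot u=v$. This $u$ solves (8) with $a=\gamma(0)$ and $f(t)=\int_0^t(v+\frac c2u^{2k+1})\,ds$. For this $f$, equality holds in (10). Hence $\tilde I\le I$. ∎

## 4. Proof of Theorem 2

No rotation is needed here. Let $U_n=b(m_n,\zeta_n)$ and $\tau_n=\inf\{t:|U_n(t)|>\sqrt b\}$. Let $N_n$ be the compensated sum of the jumps of $bm_n$. Up to $\tau_n$, these jumps have sizes $\pm2b/n$ and intensities $\frac{gn}2(1+o(1))$. Continue $N_n$ after $\tau_n$ as in Step 2.

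The exponential martingale of Step 3 now has $x_\pm=\pm2\lambda/b$, so $\Lambda_n(t)=2g\int_0^t\lambda^2ds+o(1)$. By Lemma A, $(U_n(0),N_n)$ satisfies the LDP with rate $I_0(a)+\frac1{8g}\int_0^\infty\dot f^2dt$, where $f(0)=0$.

Linearizing the drift at the origin gives, for $t\le\tau_n$,

$$
U_n(t)=U_n(0)+\int_0^t\big[AU_n+o(1)|U_n|\big]ds+(1,\beta)N_n(t),
$$

where $A(x,y)=2(\Gamma'(0)y-gx)\,(1,\beta)-(0,\kappa y)$.

Let $\Phi(a,f)$ be the solution of $\dot U=AU+(1,\beta)\dot f$ with $U(0)=a$. The stopped Gronwall argument of Step 4, with $A$ in place of $B$ and no oscillating terms, verifies the hypothesis of Lemma B. For $U=(x,y)$, the limiting equation is equivalent to

$$
\dot y=\beta\dot x-\kappa y,\qquad\dot f=\dot x-2(\Gamma'(0)y-gx).
$$

Thus the path determines $(a,f)$, and the contracted rate is the one stated. ∎

## 5. Proofs of the two lemmas

We use the following case of the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]. Let $s>0$, and let $V_n$ be random vectors of fixed dimension with $r_n^{-1}\log\mathbb Ee^{r_n\theta\cdot V_n}\to s|\theta|^2/2$ for every $\theta$. Then $V_n$ satisfies the LDP with rate $|v|^2/(2s)$.

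**Proof of Lemma A.** Put $X_n=(\xi_n,N_n)$ and $\mathcal J(a,f)=I_0(a)+J(f)$. This rate is good, by Arzelà–Ascoli and weak lower semicontinuity of the $L^2$ norm. Let $\pi_jf$ interpolate $f$ linearly at the times $0,\frac1j,\frac2j,\dots,j$ and be constant afterwards. Put $X_n^j=(\xi_n,\pi_jN_n)$.

*Finite grids.* Let $V_n$ be the vector of increments of $N_n$ on this grid. Take $\lambda$ constant on the grid intervals and zero after time $j$. The hypothesis then gives the Gärtner–Ellis condition with $s=\sigma^2/j$. It also does so conditionally on any sequence of $\mathcal F_0$-events of positive probability.

Conditioning on events $\{\xi_n\in G\}$ shows that $(\xi_n,V_n)$ satisfies the lower bound on open rectangles and the upper bound on closed rectangles, with the sum of the two rates. The lower bound for all open sets follows. Finite covering gives the upper bound for compact sets. This extends to closed sets because both components, being finite-dimensional with good rates, are exponentially tight. Consequently $X_n^j$ satisfies the LDP with rate $\mathcal J(a,f)$ if $f=\pi_jf$, and $+\infty$ otherwise.

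*Interpolation error.* For $\delta>0$, a grid point $t_0$ and a unit vector $\mathbf e$, take $\lambda=(j\delta/\sigma^2)\,\mathbf e\,\mathbf 1_{(t_0,t_0+1/j]}$. Doob's inequality for the exponential martingale gives

$$
\mathbb P\Big(\sup_{t_0\le t\le t_0+1/j}\mathbf e\cdot(N_n(t)-N_n(t_0))>\delta\Big)\le\exp\Big\{-r_n\Big(\frac{j\delta^2}{2\sigma^2}+o(1)\Big)\Big\}.
$$

Sum over the $j^2$ intervals and the $2d$ signed coordinate vectors. Outside these events, $\|N_n-\pi_jN_n\|_j\le2\sqrt d\,\delta$. Hence, for every $\delta>0$,

$$
\lim_{j\to\infty}\limsup_{n\to\infty}\frac1{r_n}\log\mathbb P\big(\operatorname{dist}(X_n,X_n^j)>\delta\big)=-\infty. \tag{11}
$$

*Upper bound.* Let $F$ be closed, with closed $\delta$-neighbourhood $F^\delta$. Then

$$
\mathbb P(X_n\in F)\le\mathbb P(X_n^j\in F^\delta)+\mathbb P\big(\operatorname{dist}(X_n,X_n^j)>\delta\big).
$$

By (11), $\limsup_nr_n^{-1}\log\mathbb P(X_n\in F)\le-\inf_{F^\delta}\mathcal J$. As $\delta\downarrow0$, the right side tends to $-\inf_F\mathcal J$, since $\mathcal J$ is good.

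*Lower bound.* Let $x=(a,f)$ have finite rate. Then $(a,\pi_jf)\to x$, and $J(\pi_jf)\le J(f)$ by Jensen's inequality. Moreover,

$$
\mathbb P\big(\operatorname{dist}(X_n,x)<2\delta\big)\ge\mathbb P\big(\operatorname{dist}(X_n^j,x)<\delta\big)-\mathbb P\big(\operatorname{dist}(X_n,X_n^j)>\delta\big).
$$

For large fixed $j$, the first term on the right is at least $e^{-r_n(\mathcal J(x)+o(1))}$. By (11), the second is negligible in comparison. ∎

**Proof of Lemma B.** Let $\tilde I$ be the proposed rate. Suppose that $\mathcal J(x)<\infty$ and that $V$ is an open neighbourhood of $\Phi(x)$. Then there is an open $U\ni x$ such that

$$
\{X_n\in U\}\subseteq\{Y_n\in V\}\quad\text{for all large }n. \tag{12}
$$

Otherwise, shrinking balls around $x$ would supply outcomes contradicting the hypothesis. The lower bound follows at once from (12).

For the upper bound, let $F$ be closed and $\alpha<\inf_F\tilde I$. Apply (12) with $V=F^c$ at each point of the compact set $\{\mathcal J\le\alpha\}$, and let $G$ be the union of a finite subcover. For large $n$,

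$$
\mathbb P(Y_n\in F)\le\mathbb P(X_n\notin G)\le e^{-r_n(\alpha+o(1))}.
$$

It remains to show that $\tilde I$ is good. In (12), any $x'\in U$ of finite rate is a limit of values $X_n(\omega_n)$, by the lower bound for $X_n$. Hence $\Phi(x')\in\overline V$. So $\Phi$ is continuous on $\{\mathcal J<\infty\}$, and $\{\tilde I\le\alpha\}=\Phi(\{\mathcal J\le\alpha\})$ is compact. ∎
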